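\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bR}{\mathbf{R}}

\begin{document}

\title{Exact Growth Laws for a Nonconserved Field Coarsening in a
Two-Dimensional Shear Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the ordering of a nonconserved scalar field under uniform shear in
dimension $d=2$, using the equation of motion for thin domain walls with no
closure approximation. For an uncorrelated initial state we prove that the
correlation lengths along and across the domains are
$L_\parallel\asymp(1+\gamma t)\,t^{1/2}$ and
$L_\perp\asymp t^{1/2}/(1+\gamma t)$, where $\gamma$ is the shear rate and
$\asymp$ denotes equality up to factors bounded independently of $\gamma$ and
$t$. The late-time laws $\gamma t^{3/2}$ and $\gamma^{-1}t^{-1/2}$ replace
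the laws $\gamma^{1/2}t(\ln t)^{1/4}$ and $\gamma^{-1/2}(\ln t)^{-1/4}$ of
the Ohta-Jasnow-Kawasaki approximation. We also prove that the wall density
eventually grows as $\gamma t^{1/2}$, and that the integral of the
correlation function is exactly independent of $\gamma$.
\end{abstract}

\maketitle

After a quench into its ordered phase, a system with a nonconserved scalar
order parameter forms domains whose size increases as $t^{1/2}$
\cite{Review}. A shear flow competes with this growth. It draws the domains
out and presses their walls together, so that two lengths, $L_\parallel$ and
$L_\perp$, are needed to describe the pattern \cite{Onuki}.

The first question raised by such a system is how these lengths depend on
time. The second is how soon, if ever, the flow makes the domains as thin as
the walls that separate them, since this is the stage at which they might
break and a steady state might appear.

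The available answers rest on the Ohta-Jasnow-Kawasaki (OJK) approximation
\cite{OJK}. Adapting it to a shear of rate $\gamma$, Bray and Cavagna
\cite{BC} obtained, for $d=2$,
\beq
L_\parallel\sim\gamma^{1/2}t\,(\ln\gamma t)^{1/4},\qquad
L_\perp\sim\gamma^{-1/2}(\ln\gamma t)^{-1/4}.
\label{OJK}
\eeq
They also observed that a closed wall loses area at a rate that does not
depend on $\gamma$, and conjectured the same independence for the scale area
of the whole pattern. The theory was developed and compared with simulations
in Ref.~\cite{CBT}, and was later applied to persistence \cite{RB}. Exact
results are known in the absence of flow, where Arenzon {\em et al.}\
\cite{ABCS} combined the area law with the statistics of critical percolation
\cite{CZ} to find the distribution of the areas enclosed by walls. Areas do
not determine shapes, however, and so cannot give $L_\parallel$ and $L_\perp$
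separately.

In this Letter we combine these two ingredients with estimates on the shapes
of the walls, and obtain the $d=2$ growth laws rigorously. We start from the
equation to which the OJK closure is applied in Ref.~\cite{BC}. A wall with
unit normal $\mathbf n$ has normal velocity \cite{AC}
\beq
v_n=-\nabla\cdot\mathbf n+\mathbf u\cdot\mathbf n,\qquad
\mathbf u=\gamma y\,\hat{\mathbf x},
\label{AC}
\eeq
and the order parameter is $\phi=\pm1$ on its two sides. The initial state is
white noise with a lattice cutoff: the hexagonal cells of a lattice of unit
spacing carry independent, unbiased signs $\sigma_j$. The corners of the
walls are rounded by a fixed local rule that treats the two signs alike. The
lattice is given a uniformly random translation, which makes the ensemble
homogeneous.

Our results hold for all $\gamma\ge0$ and $t\ge1$. Throughout, $K$ denotes a
positive constant, independent of $\gamma$, $t$ and position, whose value may
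change from line to line, and $A\asymp B$ means $B/K\le A\le KB$. We use the
comoving coordinates
\beq
\bR=(X,Y)=(x-\gamma ty,\;y),
\eeq
and write $\br=F(t)\bR$, with $\det F=1$. The first result is that the
equal-time correlation function
$C(\br,t)=\langle\phi(\mathbf 0,t)\phi(\br,t)\rangle$ satisfies
\beq
1-Ks^{\eta}\le C(\br,t)\le Ks^{-\eta},\qquad s=|\bR|/\sqrt t,
\label{main}
\eeq
for a fixed $\eta>0$. The contour $C=1/2$ is therefore trapped between two
ellipses $s={\rm const}$. Their semi-axes are proportional to $\mu\sqrt t$
and $\sqrt t/\mu$, where $\mu=\gamma t/2+(1+\gamma^2t^2/4)^{1/2}$, and they
are tilted from the flow direction by $\arctan(1/\mu)$. Let $L_\parallel$ be
the largest distance at which $C\ge1/2$, and $L_\perp$ the smallest at which
$C\le1/2$. In the OJK theory these are fixed multiples of the lengths in
(\ref{OJK}). From (\ref{main}) we have instead
\beq
L_\parallel\asymp(1+\gamma t)\,t^{1/2},\qquad
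L_\perp\asymp\frac{t^{1/2}}{1+\gamma t}.
\label{laws}
\eeq
The OJK tilt angle, $1/\gamma t$, is thus correct, but both growth exponents
are in error by $1/2$. The second result is that the wall length per unit
area is
\beq
\rho(t)\asymp(1+\gamma t)\,t^{-1/2}.
\label{rho}
\eeq
The third establishes the conjecture on the scale area, if this is measured
by $\chi(t)=\int d^2r\,C(\br,t)$:
\beq
\chi(t)\big|_{\gamma}=\chi(t)\big|_{\gamma=0}\asymp t .
\label{chi}
\eeq

We first collect the properties of a single wall and of the initial state. We
then relate the folds of a wall at time $t$ to its initial shape, and derive
(\ref{main}), (\ref{rho}) and (\ref{chi}) in turn.

{\bf The single loop}. Up to a relabelling of points on the wall,
Eq.~(\ref{AC}) reads $\partial_t\br=\partial_l^2\br+\mathbf u$, where $l$ is
arc length in the laboratory. Since $F$ is linear, this is equivalent to
\beq
\partial_t\bR=\partial_l^2\bR .
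\label{heat}
\eeq
Each comoving coordinate therefore obeys the maximum principle, and a closed
wall (a `loop') stays within its initial convex hull in the $\bR$ plane.

We shall use three published facts.

(i) A smooth simple loop remains smooth and simple, and either shrinks to a
point or exists for all time. This is the extension by Oaks \cite{Oaks} of
Grayson's theorem \cite{Grayson}. It covers uniformly parabolic,
orientation-independent laws of motion that include curvature plus the normal
component of a smooth vector field with bounded size and derivatives. The
convex hull property allows us to cut off $\mathbf u$ at large distances.

(ii) Disjoint loops remain disjoint \cite{Angenent}. By the same strong
maximum principle, a first contact between an arc and a loop can occur only
at an end of the arc.

(iii) A nontrivial solution of a linear parabolic equation on a loop has
finitely many zeros for $t>0$. Their number never increases, and it drops
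whenever a multiple zero occurs \cite{Sturm}.

The flow is incompressible and the tangent to a loop turns through $2\pi$, so
the enclosed area is \cite{BC}
\beq
A(t)=A(0)-2\pi t .
\label{area}
\eeq
By (i), a loop is alive at time $t$ exactly when $A(0)>2\pi t$.

Now take a loop that is initially an ellipse with centre $\bR_0$. The
inversion $\bR\to2\bR_0-\bR$ is a symmetry of (\ref{heat}), so the loop
remains symmetric. It can never pass through $\bR_0$, since the inversion
would then exchange its inside and outside. Hence {\em an ellipse of area
greater than $2\pi t$ encloses its centre up to time $t$}, whatever the shear
rate. Using a circle as a barrier, we obtain a bound on the motion of any
wall: {\em a loop whose initial distance from $\bR_0$ exceeds $\sqrt{2t}$
does not reach $\bR_0$ by time $t$, and if it enclosed $\bR_0$ initially it
still does so}.

{\bf The initial state}. The signs $\sigma_j$ form critical site percolation
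on the triangular lattice. With probability one the walls are disjoint finite
loops, and infinitely many of them surround each point. Each loop evolves by
(\ref{AC}). By the bound just obtained, almost every point has an innermost
living loop around it, and $\phi$ is the sign just inside that loop.

We need two standard consequences of the Russo-Seymour-Welsh and van den
Berg-Kesten inequalities \cite{Perc,AB}.

(a) A path of cells of one sign crosses an annulus with radii
$1\le r_1<r_2$ with probability at most $K(r_1/r_2)^\eta$. We fix such an
$\eta\in(0,1)$; any $\eta<5/48$ is allowed \cite{LSW}.

(b) For an annulus of fixed aspect ratio, the maximal number of disjoint
crossings, by paths of one sign or by arcs of wall, has an exponential tail,
uniformly in the size of the annulus.

For an initial loop, let $N(\delta)$ be the largest number of disjoint arcs
whose end-to-end distance is at least $\delta/2$. An overbar will denote the
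mean, per unit area, of a sum over the loops {\em that are alive at time
$t$}. By homogeneity, it does not matter where on a loop, or at what time, we
locate its contribution. We claim that
\beq
\overline{N}(\delta)\le K\delta^{-2}\min\{1,(\delta/\sqrt t)^\eta\}.
\label{N}
\eeq

For $\delta\ge32$, consider the arcs that start in a given disc of radius
$\delta/16$. Each crosses the concentric annulus with radii $\delta/16$ and
$\delta/4$, so by (b) their mean number is at most $K$. A loop that is alive
at time $t$ cannot fit in a disc of radius $\sqrt t$. If $\delta\le\sqrt t$,
it must therefore also cross the annulus with radii $\delta/2$ and $\sqrt t$.
The resulting crossing by a path of one sign involves different cells, and by
(a) has probability at most $K(\delta/\sqrt t)^\eta$. Dividing by the area of
the disc gives (\ref{N}). For $\delta<32$, $N(\delta)$ is at most $2/\delta$
times the initial length of the loop. Then (a) gives
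$\overline N\le K\delta^{-1}t^{-\eta/2}$, which implies (\ref{N}).

Every living loop has $N(\sqrt t)\ge1$, so the number density of these loops
is at most $K/t$.

{\bf The folds of a loop}. Consider a loop that is alive at time $t$, and let
$f$ stand for $X$ or $Y$. A {\em cap} of base $c$ and height $\epsilon$ is a
connected component of $\{f>c\}$ on the loop at time $t$, other than the
whole loop, on which $\max f=c+\epsilon$. Let $P_f(\epsilon)$ be the number
of caps of height $\epsilon$, and $n_D(c)$ the number of caps of base $c$ and
height at least $D$. By (iii), applied to the derivative of $f$ along the
loop, $f$ has finitely many local maxima. Among the caps topped by any one of
them we have $d\epsilon=-dc$, so
\beq
\int dc\;n_D(c)=\int_D^\infty d\epsilon\;P_f(\epsilon).
\label{caps}
\eeq
For $D=0$ the left-hand side is $\frac12\oint|df|$.

The history of the loop is a cylinder $S^1\times[0,t]$. Define the {\em past}
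$U$ of a cap to be the component of $\{f>c\}$ in this cylinder that contains
the cap. Let $U_0$ be the part of $U$ at time zero, and $\delta_U$ the
diameter of $U_0$ in the plane. By the maximum principle, $U_0$ contains a
point with $f\ge c+\epsilon$. It is not the whole initial loop, since $f>c$
would then hold everywhere at time $t$. Its closure therefore contains a
point with $f=c$, and
\beq
\delta_U\ge\epsilon .
\label{trivial}
\eeq

Different caps of the same height have disjoint pasts. To see this, suppose
that the pasts of two caps with bases $c_1\le c_2$ meet. The caps are then
joined by a path in the cylinder on which $f>c_1$. This path cuts off, from
the initial circle, one of the two arcs of the final circle between its ends.
The minimum principle gives $f>c_1$ on that arc, so the second cap lies
within the first. Since their heights are equal, $c_1=c_2$ and the caps
coincide.

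Suppose now that all caps of height $\epsilon$ have $\delta_U\ge\delta$. In
each past choose two points of $U_0$ at least $\delta/2$ apart, and join them
by a simple path in $U$. The path cuts off an arc of the initial loop from
the final circle. No other past meets this arc, since every past reaches the
final circle. None of the arcs so obtained contains an end of another, so
they are disjoint. Hence
\beq
P_f(\epsilon)\le N(\delta).
\label{PN}
\eeq
By (\ref{trivial}), we may always take $\delta=\epsilon$.

{\bf The correlation function}. Take two points whose comoving separation is
$D=s\sqrt t$. For the upper bound in (\ref{main}) we may assume that $s$ is
large. Let ${\cal E}$ be the event that some initial loop lies within
distance $D/3$ of the first point and encloses the closed disc of radius
$\sqrt{2t}$ around it. If neither sign crosses the annulus between these
radii, the annulus contains circuits of both signs, and there is such a loop
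between them. By (a), ${\cal E}$ therefore fails with probability at most
$Ks^{-\eta}$.

On ${\cal E}$, the loop still encloses the point at time $t$. The value of
$\phi$ there is then decided by this loop and those inside it. Thus
$\phi\,1_{\cal E}$ depends only on the cells within distance $D/3+2$, and it
has zero mean by symmetry. For a given position of the lattice, it is
independent of the corresponding variable at the second point. It follows
that $|C|\le Ks^{-\eta}$.

For the lower bound we may assume $s\le1$. The two signs can differ only if a
wall passes within comoving distance $D$ of the first point. So $(1-C)/2$ is
at most the fraction of the $\bR$ plane that lies within $D$ of a wall.

Going round a loop at time $t$, cut it each time the range of $X$ or of $Y$
on the current piece reaches $2D$. Consider a piece on which $f$ has range
$2D$. For every $c$ in an interval of length $D$, it contains an end of a cap
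of base $c$ and height at least $D$. Each cap has two ends. By (\ref{caps}),
the number of pieces, including the last one, is therefore at most
\beq
1+\frac2D\int_D^\infty d\epsilon\,[P_X(\epsilon)+P_Y(\epsilon)].
\eeq
The $D$-neighbourhood of each piece fits in a square of side $4D$. Using
(\ref{PN}) and (\ref{N}), we find
\beq
\frac{1-C}{2}\le16D^2\left[\frac Kt+\frac4D\int_D^\infty d\epsilon\,
\overline N(\epsilon)\right]\le Ks^\eta .
\eeq
This proves (\ref{main}), and with it (\ref{laws}).

{\bf The wall density}. The mean number of walls crossing a segment of length
$r$ is at most $\rho r$, so $1-C\le2\rho r$. Hence $\rho\ge1/(4L_\perp)$,
which is the lower bound in (\ref{rho}).

The upper bound is harder, because the initial loops are fractal and
$\overline N(\epsilon)$, as estimated in (\ref{N}), gives a divergent
integral at small $\epsilon$. We must show that small folds are flattened.
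Let $G$ be the largest value, up to time $t$, of the laboratory gradient
$g=|\nabla f|$. Thus $G=1$ for $f=Y$, and $G=(1+\gamma^2t^2)^{1/2}$ for
$f=X$. We shall prove that every cap satisfies
\beq
\epsilon\le6G\,\delta_U^2/\sqrt t\qquad{\rm if}\quad3\delta_U^2\le t .
\label{flat}
\eeq
Without flow, related bounds on length and on height are due to Lauer
\cite{Lauer} and to Sobnack and Topping \cite{ST}. Our argument applies the
maximum principle to a cut-off area, in the spirit of Hamilton
\cite{Hamilton}.

Regard $f$ as the vertical coordinate. The set $U_0$ lies in a rectangle of
width $2\delta_U$ that extends from $f=c$ to $f=c+\delta_U$. Add to this
rectangle a large square, centred beneath it, whose top side is at
$f=c+\epsilon/2$. Surround the union closely by a smooth loop $\Lambda$ on
which $f$ has only two critical points, and which encloses an area at most
$a_0=3\delta_U^2$ above the level $c+\epsilon/2$. Let $\Lambda$ evolve by
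(\ref{AC}).

The lateral boundary of $U$ lies in a bounded part of the line $f=c$. If the
square is large enough, each point of this part is the centre of a flat
ellipse of area greater than $2\pi t$ inside the square. These points
therefore stay inside $\Lambda$ up to time $t$. By (ii), so does the whole of
$U$. It is thus enough to show that, at time $t$, $\Lambda$ rises no more
than
\beq
H=Ga_0/\sqrt t
\eeq
above the level $c+\epsilon/2$.

Suppose that it rises higher. For $0\le\lambda\le H$ and $0\le\tau\le t$, the
loop $\Lambda$ then has points on both sides of the line
$f=c+\epsilon/2+\lambda$. By (iii), it crosses the line exactly twice, and
transversally. Let $a(\lambda,\tau)$ be the area enclosed above the line, and
let $\alpha,\beta\in(0,\pi)$ be the interior angles of this region at the two
crossings, measured in the laboratory. The line is carried by the flow, and
the tangent turns through $\omega=\alpha+\beta$ along the arc above it. Hence
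\beq
\partial_\tau a=-\omega,\quad\partial_\lambda a<0,\quad
g^2\partial_\lambda^2a=\cot\alpha+\cot\beta .
\label{a}
\eeq
We compare $a$ with
\beq
a^*(\lambda,\tau)=a_0\left[1+(1-\lambda/H)^2-\tau/t\right].
\eeq
On the edges $\tau=0$ and $\lambda=0$ we have $a\le a_0\le a^*$, whereas
$a(H,t)>0=a^*(H,t)$. So $a-a^*$ has a positive maximum away from these edges.
The maximum is not at $\lambda=H$, where $\partial_\lambda(a-a^*)<0$. At the
maximum, (\ref{a}) therefore gives
\beq
\omega\le\frac{a_0}{t}\le1,\qquad
\cot\alpha+\cot\beta\le\frac{2G^2a_0}{H^2}=\frac{2t}{a_0}.
\eeq
But for $\omega\le1$, convexity of the cotangent gives
$\cot\alpha+\cot\beta\ge2\cot(\omega/2)\ge3/\omega\ge3t/a_0$. This
contradiction proves (\ref{flat}).

It follows that every cap of height $\epsilon\le\sqrt t$ has
$\delta_U\ge\delta_\epsilon\equiv(\epsilon\sqrt t/6G)^{1/2}$. Combining
(\ref{caps}), (\ref{PN}) and (\ref{N}), we obtain
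\begin{align}
\overline{\oint|df|}&\le2\int_0^{\sqrt t}d\epsilon\,
\overline N(\delta_\epsilon)+2\int_{\sqrt t}^\infty d\epsilon\,
\overline N(\epsilon)\nonumber\\
&\le K\,G^{1-\eta/2}\,t^{-1/2}.
\end{align}
The first integrand is bounded by a multiple of $\epsilon^{-1+\eta/2}$, so
the integral converges because $\eta>0$. Finally,
$dl\le|dX|+(1+\gamma t)|dY|$, which gives the upper bound in (\ref{rho}).

{\bf The scale area}. Fix the position of the lattice and order its cells
lexicographically. For a function $W$ of the signs, let $\Delta_jW$ be half
the change in $W$ when $\sigma_j$ is turned from $-$ to $+$. Let $E_j$ denote
the average over all $\sigma_i$ with $i\ge j$. Expanding in products of
signs, and grouping the products by their last factor, gives
\beq
{\rm Cov}(W,W')=\sum_j\left\langle(E_j\Delta_jW)(E_j\Delta_jW')\right\rangle .
\label{cov}
\eeq

The two configurations compared by $\Delta_j$ share all their loops except
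those that run along cell $j$, of which each has at most three. If
$\Omega_i(t)$ are the interiors of these exceptional loops, then
\beq
\Delta_j\phi(\bR,t)=\sum_ie_i\,1_{\Omega_i(t)}(\bR).
\label{response}
\eeq
Here $e_i$ is the sign just inside loop $i$, reversed if the loop belongs to
the configuration with $\sigma_j=-1$.

The sum (\ref{response}) is initially nonnegative, and it remains so. To
check this, displace the exceptional loops of the configuration with
$\sigma_j=-1$ slightly towards their $+$ side. All the exceptional loops are
then disjoint, and the sum is still nonnegative at time zero. Disjoint loops
keep their nesting, and inner ones die first, so the sum can only take values
that it took initially. By (\ref{area}), the area between a loop and its
displaced copy never grows, and we may let the displacement tend to zero.

The integral of (\ref{response}) over the plane is
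\beq
Q_j=\sum_ie_i\max\{A_i(0)-2\pi t,\,0\},
\label{Q}
\eeq
in which the shear rate does not appear. Apply (\ref{cov}) to the values of
$\phi$ at two points. All terms are nonnegative, so $C\ge0$ and we may
exchange sums and integrals. Integrating one point over the plane, and
averaging the other over a cell of area $v$, gives
\beq
\chi(t)=v^{-1}\left\langle(E_0Q_0)^2\right\rangle .
\label{chiQ}
\eeq
This is independent of $\gamma$. The bound $\chi\ge t/K$ follows from
(\ref{main}) and $C\ge0$.

It remains to prove $\chi\le Kt$. Since $|\sum_ie_iA_i(0)|\le K$,
Eq.~(\ref{Q}) gives $Q_0\le Kt$. Apart from edges of cell $j$, the
exceptional loops consist of at most three strands, which leave the cell and
return to it and do not depend on $\sigma_j$. Let $B_j(b)$ be the indicator
of the event that two different strands reach a distance $b$ from the centre
of the cell. We take $b\ge32$. If $B_0(b)=0$, at most one exceptional loop in
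each configuration leaves the disc of radius $b$. These two loops, if
present, coincide outside the disc and enter (\ref{Q}) with opposite signs.
Hence $Q_0\le Kb^2$ in this case, and in general
\beq
0\le Q_0\le K+K\sum_bb^2B_0(b),
\label{dyadic}
\eeq
where $b$ runs over the powers of two between $32$ and $\sqrt t$.

To estimate $B_0$ we borrow a counting variable used in bounds on the
four-arm exponent of percolation \cite{BN}. Let $Z$ be the number of $+$
clusters, within a disc of radius $b/2$, that connect its boundary to the
concentric disc of radius $b/4$. By (b), $\langle Z^2\rangle\le K$. For a
cell $j$ within $b/8$ of the centre, turning $\sigma_j$ to $+$ cannot create
such a cluster. If $B_j(b)=1$, four arms of alternating sign run from the
cell to the boundary, and the change merges two such clusters. Thus
$-2\Delta_jZ\ge B_j(b)$ for at least $b^2/K$ cells, and (\ref{cov}) with
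$W=W'=Z$ gives
\beq
\left\langle[E_0B_0(b)]^2\right\rangle\le K/b^2 .
\eeq
Inserting (\ref{dyadic}) into (\ref{chiQ}) and using the triangle inequality,
we find $\chi^{1/2}\le K+K\sum_bb\le K\sqrt t$. This completes the proof of
(\ref{chi}).

The picture that emerges is simple. In the comoving frame the correlations
extend over a distance of order $\sqrt t$ in every direction, and the
anisotropy of the lengths (\ref{laws}) is that of the deformation $F(t)$. The
OJK solution has the correct product $L_\parallel L_\perp$, but its
correlations extend along $X$ over a distance
$\gamma^{1/2}t(\ln\gamma t)^{-1/4}$ \cite{CBT}, which the symmetric barriers
exclude.

The proofs of (\ref{main}) and (\ref{chi}) use only that the flow is linear
and incompressible. With the appropriate $F(t)$, and the same constants, they
apply to any traceless velocity gradient that is piecewise constant in time.
For a planar extension of rate $\zeta$, for example, the two lengths are of
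order $t^{1/2}e^{\pm\zeta t}$. For a square-wave shear, both return to order
$t^{1/2}$ whenever the net strain vanishes.

We have determined the growth laws, but not their amplitudes. Since
$|C(\br,t)-C(\br',t)|\le1-C(\br-\br',t)$, Eq.~(\ref{main}) implies that $C$,
as a function of $\bR/\sqrt t$, converges along subsequences of times to
nontrivial scaling functions. We have not proved that the limit is unique.
Our method also relies on the plane, and does not test the OJK prediction for
$d=3$.

Finally, real walls have a width $\xi$, and (\ref{AC}) can describe them only
while $L_\perp\gg\xi$. Equation (\ref{laws}) places the end of this regime at
$t\sim(\gamma\xi)^{-2}$, far earlier than the exponentially long time
estimated in Ref.~\cite{BC}. What follows is outside the present model. The
late-time laws should therefore be sought in the window
$1\ll\gamma t\ll1/(\gamma\xi^2)$. This restriction applies equally to the
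simulations reported in support of (\ref{OJK}) \cite{CBT}, which we have not
reanalysed. In the twisted nematic cells proposed in Ref.~\cite{BC}, the
simplest test would be the total length of wall. According to (\ref{rho}), it
should fall until $\gamma t\sim1$ and then rise as $t^{1/2}$.

\end{document}
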